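# Analysis of Gap Coupling in the Eliashberg Equations: A Unique Critical Temperature and a Unique Superconducting State

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Eliashberg equations are the standard tool for computing critical temperatures of phonon-mediated superconductors. Such computations presume that the linearized equations decide whether a superconducting state exists, that this state is unique, and that there is only one transition. We prove all three statements for the equations without a Coulomb term. The results hold for every coupling strength, every bounded phonon spectrum, and any finite number of bands. The transition is of second order. The single-band case settles a conjecture of Kiessling, Altshuler, and Yuzbashyan. We also bound the critical temperature from above with the optimal constant.

**Index Terms:** critical temperature, Eliashberg theory, multiband superconductivity, nonlinear coupling, solution existence and uniqueness

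## I. Introduction

In Eliashberg theory, a superconductor is described by one gap value for each band and each Matsubara frequency. Every gap value depends on all the others, so the theory is an infinite system of coupled nonlinear equations. In practice, one linearizes the system and searches for a temperature at which the largest eigenvalue equals one. This procedure could fail in two ways. A state with a large gap might appear while the normal state is still linearly stable. Also, the eigenvalue might cross one several times, because cooling increases both the pairing interaction and the self-energy that opposes it. Kiessling, Altshuler, and Yuzbashyan [9] conjectured, for a single band, that there is one continuous transition, with a unique free-energy minimizer on each side of it.

Our starting point is the analysis of cellular networks by Siomina and Yuan [13]. They showed that a nonlinear coupling system can be solvable exactly when a linear system formed from its limiting slopes is solvable. Here, pairs of a band and a frequency take the place of cells, and the relevant limit is that of a vanishing gap.

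We obtain four results. First, the spectral radius of the linearized system gives a necessary and sufficient condition for a nonzero solution. Second, the nonnegative nonzero solution is unique and is, up to a phase, the only global minimizer. Third, there is exactly one critical temperature $T_c$, and the gap vanishes there like $(T_c-T)^{1/2}$. Fourth, the strong-coupling asymptote of $T_c$ is an upper bound at every coupling. The third result requires the most work, and rests on a comparison of temperatures in imaginary time.

Section II reviews earlier work, and Section III defines the model. Its basic properties are derived in Section IV. Sections V and VI treat existence and uniqueness at a fixed temperature. Section VII compares temperatures. The main theorem is assembled in Section VIII, and Section IX concludes.

## II. Related Works

The equations are due to Eliashberg [6]. Their anisotropic form is used in first-principles calculations [10]. Bergmann and Rainer [4] studied the linearized single-band problem and found that adding phonons at any frequency raises $T_c$. Allen and Dynes [2] obtained the strong-coupling law $T_c\sim0.1827\sqrt{\lambda\langle\Omega^2\rangle}$. The monotonicity found in [4] does not carry over to anisotropic systems, where low-frequency modes can break pairs [11].

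Yuzbashyan and Altshuler [14] wrote the free energy as the energy of a classical spin chain. The closest work to ours is the series [9], which uses this formulation for one band. It characterizes the linear stability boundary through a compact operator, and takes as an assumption that this boundary is the phase transition. For phonons, it defines $T_c$ for sufficiently large coupling. Its upper bound on $T_c$ exceeds the strong-coupling law by a factor of about two. To our knowledge, the nonlinear statements and the uniqueness of $T_c$ at all couplings have not been proved, even for one band.

For BCS theory, an exact linear criterion and a unique critical temperature were established in [7]. There the interaction is instantaneous, and the linear operator is monotone in temperature by inspection.

The fixed-temperature analysis resembles that of [13] in outline. Necessity comes from a one-sided comparison with the linear system, sufficiency from an optimization problem, and uniqueness from the ratio of two solutions. In place of the concavity used in [13], we use the quadratic-form version of the ratio argument, known from sublinear elliptic equations [5] and from sphere-valued and Ginzburg–Landau minimizers [8], [12]. The kernel comparison in Theorem 11 follows the idea of [4].

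## III. The System Model

Let $\mathcal B$ be a finite set of bands, or patches of the Fermi surface. Band $p$ has density of states $\sigma_p$, in units such that every $\sigma_p\ge1$. For a temperature $T>0$, put $\beta=1/T$, $\omega_n=(2n+1)\pi T$, and $\nu_k=2\pi Tk$.

In a *phonon model*, the interaction is

$$V_{pq}(\nu)=\int\frac{\Omega^2}{\Omega^2+\nu^2}\,P_{pq}(d\Omega),$$

where $P_{pq}=P_{qp}$ are finite positive measures on a bounded interval $(0,\bar\Omega]$. In the usual notation, $P_{pq}(d\Omega)=2\sigma_p\,\alpha^2F_{pq}(\Omega)\,d\Omega/\Omega$. We assume that the measures are not all zero, and that the pairs with $P_{pq}\ne0$ connect $\mathcal B$.

We also treat the *$\gamma$-model* of quantum-critical pairing [1]. It has one band, $\sigma=1$, and $V(\nu)=(g/|\nu|)^\gamma$ with $g,\gamma>0$. For one band, $V(0)$ cancels from the gap equation, and we set $V(0)=V(\nu_1)$.

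The Eliashberg equations are

$$\begin{aligned}
\sigma_pZ_{pn}\omega_n&=\sigma_p\omega_n+\pi T\sum_{q,m}V_{pq}(\omega_n-\omega_m)\frac{\omega_m}{\sqrt{\omega_m^2+|\Delta_{qm}|^2}},\\
\sigma_pZ_{pn}\Delta_{pn}&=\pi T\sum_{q,m}V_{pq}(\omega_n-\omega_m)\frac{\Delta_{qm}}{\sqrt{\omega_m^2+|\Delta_{qm}|^2}}.
\end{aligned}\tag{1}$$

The terms $m$ and $-m-1$ are summed in pairs.

Write $i=(p,n)$ and $j=(q,m)$ for elements of $\mathcal I=\mathcal B\times\mathbb Z$, and let $\mathcal I_+$ be the part with $n\ge0$. The *mirror* of $(p,n)$ is $(p,-n-1)$. A sequence is *even* if it is mirror invariant. Define

$$n^+=\max(n,-n-1),\quad \epsilon_i=\operatorname{sgn}\omega_n,\quad w_i=\sigma_p|2n+1|,\quad L_{ij}=V_{pq}(\nu_{n-m}),$$

$$U_i=\sum_q\sum_{|k|\le n^+}V_{pq}(\nu_k),\qquad \mu_i^0=w_i+U_i.$$

For $i,j\in\mathcal I_+$, let $B_{ij}=V_{pq}(\nu_{n-m})-V_{pq}(\nu_{n+m+1})$. This matrix is symmetric and nonnegative, and its row sums telescope to $U_i$. Let $\mathcal H$ be the space of scalar- or vector-valued sequences with $W(x)=\sum_iw_i|x_i|^2<\infty$. We write $\langle\cdot,\cdot\rangle$ for the unweighted real inner product.

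Put

$$\psi_i=\frac{\Delta_i}{\sqrt{\omega_n^2+|\Delta_i|^2}},\qquad c_i=\sqrt{1-|\psi_i|^2}.$$

A *solution* is a complex solution of (1) with $|\Delta|$ even and $\psi\in\mathcal H$. With the even sequence $\mu_i=\sigma_pZ_i\sqrt{\omega_n^2+|\Delta_i|^2}/(\pi T)$, the equations become

$$\mu_i\psi_i=(L\psi)_i\quad(i\in\mathcal I),\qquad \mu_ic_i=w_i+\sum_{j\in\mathcal I_+}B_{ij}c_j\quad(i\in\mathcal I_+).\tag{2}$$

In particular, $w_i\le\mu_i\le\mu_i^0/c_i$. For phonons, the condition $\psi\in\mathcal H$ is automatic. Indeed, $L$ has bounded row sums, so (2) gives $\psi_i=O(1/w_i)$, and then $W(\psi)\le\langle|\psi|,L|\psi|\rangle<\infty$.

Following [14], regard $S_i=(\psi_i,\epsilon_ic_i)$ as a unit vector in $\mathbb C\times\mathbb R$. The normal state is $N_i=(0,\epsilon_i)$, and

$$\mu S=wN+LS,\qquad \mu^0N=wN+LN.\tag{3}$$

A *state* is any sequence of unit vectors with $S-N\in\mathcal H$. No symmetry is required of a state. Up to a positive factor, its free energy relative to $N$ is

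$$H(S)=\sum_iw_iN_i\cdot(N_i-S_i)+\frac12\sum_{i,j}L_{ij}(N_i\cdot N_j-S_i\cdot S_j).\tag{4}$$

If $L$ is not summable, the last sum is defined by expanding in $S-N$ and pairing mirror terms in $LN$.

## IV. Fundamental Properties

We begin with estimates that justify the manipulations of infinite sums. The letter $C$ denotes positive constants that may change from line to line.

**Lemma 1.** *The matrix $w^{-1/2}Lw^{-1/2}$ is Hilbert–Schmidt. For each $T_0>0$, there are a constant $C$ and a finite set $F\subset\mathcal I$ such that, for $T\ge T_0$ and $x\in\mathcal H$,*

$$U_i\le Cw_i,\qquad |(Lx)_i|^2\le CW(x),\qquad \langle|x|,L|x|\rangle\le\tfrac12W(x)+C\sum_{i\in F}|x_i|^2.$$

*Proof.* The entries of $L$ are nonincreasing in $T$. At $T_0$ they are at most $C(1+|n-m|)^{-\delta}$ for some $\delta\in(0,1/2)$. This gives the first bound. Splitting the sum at $|m|=|n|/2$ gives

$$\sum_jL_{ij}^2/w_j\le C(1+|n|)^{-2\delta}\log(2+|n|).$$

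The second bound follows by Cauchy–Schwarz. Dividing by $w_i$ and summing proves the Hilbert–Schmidt property. For the last bound, choose $F$ so that the entries outside $F\times F$ have Hilbert–Schmidt norm at most $1/2$. ∎

Define

$$\|x\|_*^2=\sum_i\mu_i^0|x_i|^2,\qquad Q(x)=\|x\|_*^2-\langle x,Lx\rangle.$$

We write $Q_T$ when the temperature varies. The form $Q$ is the Hessian of $H$ at the normal state. It also describes $H$ far from that state.

**Lemma 2.** *Every state satisfies $H(S)=\frac12Q(S-N)$.*

*Proof.* Let $d=S-N$. Since $|S_i|=|N_i|=1$, we have $N_i\cdot d_i=-|d_i|^2/2$. Expand (4) in $d$ and use $(LN)_i=U_iN_i$. ∎

The linearization of (2) at $\psi=0$ is $\psi=M\psi$, where $M=(\mu^0)^{-1}L$. Denote the spectral radius of $M$ by $\kappa=\kappa(T)$. Let $x^0$ be the indicator of $\{n^+=0\}$.

**Lemma 3.** *We have $\kappa=\max_{x\ne0}\langle x,Lx\rangle/\|x\|_*^2$. This eigenvalue is simple, and has a positive even eigenvector $e$ with $\|e\|_*=1$. Moreover:*

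1. *$e$ lies in every closed convex cone of $\mathcal H$ that contains $x^0$ and is invariant under $M$;*
2. *in each band, $e$ is nonincreasing in $n^+$;*
3. *$\log\kappa$ is a Lipschitz function of $\log T$.*

*Proof.* The operator $M$ is compact and self-adjoint for $\|\cdot\|_*$. Its matrix is nonnegative, irreducible, and mirror invariant. The opening assertions follow from the Perron–Frobenius theorem.

By the spectral theorem, $((M+\kappa)/2\kappa)^jx^0$ converges to a positive multiple of $e$. This proves 1.

For 2, use the cone of nonnegative even sequences that are nonincreasing in $n^+$. Multiplication by $1/\mu^0$ preserves it. So does $L$: decompose the kernel and the sequence into indicators of intervals centered at $0$ and $-1/2$, respectively.

For 3, lowering $T$ to $T'$ multiplies each entry of $L$ and $\mu^0$ by a factor between $1$ and $(T/T')^s$, where $s=2$ for phonons and $s=\gamma$ otherwise. The maximum defining $\kappa$ may be restricted to nonnegative $x$, so the claim follows. ∎

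## V. Determining Solution Existence

For a nonzero solution, the multipliers $\mu_i$ exceed $\mu_i^0$ on average. This is the one-sided comparison that gives necessity.

**Theorem 4.** *If (1) has a nonzero solution, then $\kappa>1$.*

*Proof.* Since $|\psi_i|^2=1-c_i^2$,

$$\frac{c_j}{c_i}|\psi_i|^2+\frac{c_i}{c_j}|\psi_j|^2\ge2-2c_ic_j\ge|\psi_i|^2+|\psi_j|^2.$$

Multiply the second equation in (2) by $|\psi_i|^2/c_i$, sum, and use the symmetry of $B$. We obtain

$$\sum_i\mu_i|\psi_i|^2\ge\sum_i\Big(\frac{w_i}{c_i}+U_i\Big)|\psi_i|^2>\|\psi\|_*^2.$$

By the first equation in (2), the left-hand side equals $\langle\psi,L\psi\rangle$, which is at most $\kappa\|\psi\|_*^2$. ∎

For sufficiency, we minimize over the set $\mathcal S$ of states $S_i=(\sin\theta_i,\epsilon_i\cos\theta_i)$ with $\theta$ even and $0\le\theta_i\le\pi/2$.

**Theorem 5.** *If $\kappa>1$, then (1) has a nonzero solution with $\Delta\ge0$, and its state satisfies*

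$$H(S)\le-\frac{(\kappa-1)^2}{8(\kappa+1)}.\tag{5}$$

*Proof.* Take $\psi=se$ with $0<s\le1$. Since $e_i\le1$, we have $0\le1-c_i\le s^2e_i$. Lemma 2 gives

$$2H\le-(\kappa-1)s^2+(\kappa+1)s^4.$$

The choice $s^2=(\kappa-1)/(2\kappa+2)$ yields a state in $\mathcal S$ satisfying (5).

By Lemma 1 and $|S_i-N_i|\le2$, the differences $S-N$ with $H(S)\le0$ are bounded in $\mathcal H$. The set $\mathcal S-N$ is weakly closed, and $Q$ is weakly lower semicontinuous. Hence $H$ has a minimizer in $\mathcal S$, and this minimizer differs from $N$.

The derivative of $H$ with respect to $\theta_i$, $i\in\mathcal I_+$, varied together with its mirror, is

$$2\Big(w_i+\sum_jB_{ij}c_j\Big)\sin\theta_i-2(L\psi)_i\cos\theta_i.$$

It is positive at $\theta_i=\pi/2$, so this value does not occur. It is nonpositive at $\theta_i=0$, so minimality forces it to vanish there, as it does at interior values. Thus (2) holds, and $\Delta_i=|\omega_n|\tan\theta_i$ solves (1). ∎

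## VI. Global Optimality and Uniqueness

A nonnegative solution minimizes $H$ among all states, including those with varying phases or no mirror symmetry.

**Theorem 6.** *Let $\Delta\ge0$ be a nonzero solution, with state $S$. Then $\Delta>0$, and the minimizers of $H$ are exactly the states of $e^{\mathrm i\varphi}\Delta$, $\varphi\in\mathbb R$. In particular, there is at most one such solution.*

*Proof.* Positivity follows from $\mu\psi=L\psi$ and irreducibility.

Let $S+d$ be any state. By (3), $(\mu^0-L)(S-N)=(\mu^0-\mu)S$. Also, $2S_i\cdot d_i=-|d_i|^2$. Expanding the form in Lemma 2 gives

$$2H(S+d)-2H(S)=\sum_i\mu_i|d_i|^2-\langle d,Ld\rangle.$$

The sums converge absolutely, because $c_i\to1$ and hence $\mu_i=O(w_i)$. Substituting $\mu_i=(L\psi)_i/\psi_i$ gives

$$H(S+d)-H(S)=\frac14\sum_{i,j}L_{ij}\psi_i\psi_j\Big|\frac{d_i}{\psi_i}-\frac{d_j}{\psi_j}\Big|^2\ge0.$$

Equality holds precisely when $d_i=\psi_i(\zeta_1,\zeta_2)$ for a fixed $(\zeta_1,\zeta_2)\in\mathbb C\times\mathbb R$. The constraint $|S_i+d_i|=1$ then reads

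$$\psi_i\big(|1+\zeta_1|^2+\zeta_2^2-1\big)+2\epsilon_ic_i\zeta_2=0.$$

Comparing an index with its mirror gives $\zeta_2=0$ and $|1+\zeta_1|=1$. ∎

Sign-changing solutions, such as those studied in [1], therefore have strictly larger free energy.

**Theorem 7.** *If $\kappa\le1$, then $N$ is the only minimizer of $H$.*

*Proof.* By Lemma 2, $2H(S)\ge(1-\kappa)\|S-N\|_*^2\ge0$. This settles the case $\kappa<1$. If $\kappa=1$ and $H(S)=0$, simplicity of the eigenvalue gives $S_i-N_i=e_i\zeta$ for a fixed vector $\zeta=(\zeta_1,\zeta_2)$. Then $2\epsilon_i\zeta_2+e_i|\zeta|^2=0$. Adding the equations at an index and its mirror gives $\zeta=0$. ∎

## VII. Monotonicity in Temperature

This section concerns phonon models. Keeping a sequence $x$ fixed while cooling increases both terms of $Q(x)$. We instead keep its Fourier transform fixed, and extend it by zero to the longer time interval.

A real even sequence $x\in\ell^2(\mathbb Z)$ has the *profile*

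$$f(t)=T\sum_nx_ne^{-\mathrm i\omega_nt},\qquad x_n=\int_{-\beta/2}^{\beta/2}f(t)e^{\mathrm i\omega_nt}\,dt.$$

It satisfies $f(-t)=f(t)$ and $f(\beta-t)=-f(t)$.

For one phonon frequency $\Omega$, put

$$b=\frac{\beta\Omega}{\pi},\qquad \eta=\frac{\beta\Omega}2,\qquad r=\frac{\eta}{\sinh\eta},\qquad v_k=\frac{b^2}{b^2+4k^2},\qquad \rho_n=\sum_{|k|>n^+}v_k.$$

Thus $v_k=\Omega^2/(\Omega^2+\nu_k^2)$. Two kernels will be needed. The first is the phonon propagator

$$D(t)=T\sum_kv_ke^{-\mathrm i\nu_kt}=\frac{\Omega\cosh(\eta-\Omega|t|)}{2\sinh\eta},\qquad |t|\le\beta.\tag{6}$$

The second is

$$J(t)=T^2\sum_n\rho_ne^{-\mathrm i\omega_nt}=T^2y(\pi T|t|),\qquad y(\xi)=\frac{u(\xi)}{\sin\xi},\qquad u(\xi)=2\sum_{k\ge1}v_k\sin2k\xi.\tag{7}$$

Formula (7) follows from $\sum_{0\le n<k}\cos(2n+1)\xi=\sin(2k\xi)/(2\sin\xi)$, with convergence in $L^2$. At fixed $\Omega$ and $t$,

$$\partial_\beta J(t)=T^3Y(\pi T|t|),\qquad Y=b\,\partial_by-2y-\xi y'.$$

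The next lemma is the central estimate. Its limit at $\xi=0$ is Mathieu's inequality $\sum_{k\ge1}2k/(k^2+a^2)^2\le a^{-2}$ [3], which the proof does not use.

**Lemma 8.** *For $b>0$ and $0<\xi<\pi$, we have $y'(\xi)<0$ and $Y(\xi)\ge r(1-r)\xi$.*

*Proof.* Let $\mathcal L=b^2-\partial_\xi^2$. The sine series gives $\mathcal Lu=b^2\cot\xi$ on $(0,\pi)$, first in distributions and hence classically. Both $u$ and $\partial_bu$ are continuous and vanish at $0$ and $\pi/2$. The equation gives $u'=O(\log(1/\xi))$ near $0$.

We first work on $(0,\pi/2]$. Put

$$G=2u-b\,\partial_bu,\qquad z=b\,\partial_bu-u-\xi u',\qquad \ell=-u'(\pi/2).$$

Differentiating the equation gives

$$\mathcal LG=2b^2u,\qquad \mathcal Lz=b^2(1-\xi\cot\xi)'\ge\tfrac23b^2\xi.$$

The inequality holds because $1-\xi\cot\xi=\xi^2/3+\cdots$ has nonnegative Taylor coefficients. The boundary values of $G$ are zero, and those of $z$ are $0$ and $\ell\pi/2$. The maximum principle therefore gives

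$$u\ge0,\qquad G\ge0,\qquad z\ge\min(\ell,\tfrac23)\,\xi.$$

The partial sums of $\sum_{k\ge1}\sin2k\xi$ are at most $\frac12\cot(\xi/2)$. Abel summation gives $u\le v_1\cot(\xi/2)$. By the classical Cusa–Huygens inequality $3\sin\xi\le\xi(2+\cos\xi)$,

$$(1-\xi\cot\xi)\,u\le v_1\frac{\sin\xi-\xi\cos\xi}{1-\cos\xi}\le\tfrac23v_1\xi.$$

Consequently,

$$Y\sin\xi=z-(1-\xi\cot\xi)u\ge\big[\min(\ell,\tfrac23)-\tfrac23v_1\big]\xi.\tag{8}$$

We show that the bracket is at least $r(1-r)$. Put $a=b/2$, so that $\eta=\pi a$ and $1-v_1=1/(1+a^2)$. The bound $1/r\ge1+\eta^2/6+\eta^4/120$ shows that $1/r$ is at least $1+a^2$ and at least $(1+a^2)^2/2$. Hence

$$v_1\le1-r,\qquad 1-v_1\ge\sqrt{r/2}.$$

Since $\sqrt r\,(1-r)\le2/(3\sqrt3)$, it follows that $\frac23-\frac23v_1\ge r(1-r)$.

Next, integrate $\mathcal Lu=b^2\cot\xi$ against $\sinh b\xi$. Split $\cot\xi$ into $\pi/2-\xi$ and a nonnegative remainder, and use $\sinh b\xi\ge b\xi$ on the remainder. This gives

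$$\ell\sinh\eta=b^2\int_0^{\pi/2}\cot\xi\,\sinh b\xi\,d\xi\ge\sinh\eta-\eta+b^3\Big(\frac\pi2\ln2-\frac{\pi^3}{48}\Big).$$

As $\ln2-\pi^2/24>1/4$, we get $\ell\ge1-r+ra^2\ge1-r+rv_1$. Therefore

$$\ell-r(1-r)\ge(1-r)^2+rv_1\ge v_1.$$

The bracket in (8) is thus at least $r(1-r)$, which proves the bound on $Y$ in $(0,\pi/2]$.

On this interval, $-\xi y'=Y+G/\sin\xi\ge Y>0$. Since $y(\pi-\xi)=-y(\xi)$, we have $y'<0$ on all of $(0,\pi)$, and

$$Y(\pi-\xi)=\frac{G(\xi)}{\sin\xi}-(\pi-\xi)y'(\xi)\ge(\pi-\xi)\frac{Y(\xi)}\xi\ge r(1-r)(\pi-\xi).\qquad∎$$

The first assertion of Lemma 8 determines the shape of the eigenvector in time.

**Lemma 9.** *In each band, the profile of $e$ is nonnegative and nonincreasing on $(0,\beta/2)$.*

*Proof.* Let $\mathcal C\subset\ell^2(\mathbb Z)$ be the closed convex cone of real even sequences with this property. Equivalently, the profile is symmetric and nonincreasing away from $0$ on the circle of length $2\beta$. Convolution on a circle preserves this shape, as one sees by decomposing into centered arcs. Thus $\mathcal C$ is closed under entrywise products.

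For $s>0$, the sequence $e^{-s|2n+1|}$ has profile

$$\frac{T\sinh s\,\cos\pi Tt}{\sinh^2s+\sin^2\pi Tt},$$

so it lies in $\mathcal C$. Integrating in $s$ shows that $(\sigma_p|2n+1|+h)^{-1}$ lies in $\mathcal C$ for each $h\ge0$. By Lemma 8, $\rho\in\mathcal C$.

In band $p$, write $U=h-\bar\rho$, where $h=\sum_{q,k}V_{pq}(\nu_k)$ and $\bar\rho=\sum_q\int\rho\,dP_{pq}\in\mathcal C$. Then

$$\frac1{\mu^0}=\sum_{l\ge0}\frac{\bar\rho^{\,l}}{(w+h)^{l+1}}\in\mathcal C,$$

with monotone convergence in $\ell^2$.

The operator $L$ multiplies profiles by positive mixtures of the functions (6) and adds the results over bands. These functions are positive and decreasing on $(0,\beta/2)$. Hence $M$ preserves the cone of sequences lying in $\mathcal C$ in every band. The profile of $x^0$ is $2T\cos\pi Tt$, so Lemma 3 applies. ∎

**Theorem 10.** *Let $T'<T$. Let $f_p$ be the profiles of the eigenvector $e$ at $T$, restricted to $[-\beta/2,\beta/2]$ and extended by zero. Put $x'_{pn}=\int f_p(t)e^{\mathrm i(2n+1)\pi T't}dt$. Then $T'^2W(x')\le T^2W(e)$, and*

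$$T'^2Q_{T'}(x')\le T^2Q_T(e)-\frac{T^2-T'^2}6\sum_p\sigma_p\Big(\int f_p\Big)^2.\tag{9}$$

*In particular, $\kappa(T)\ge1$ implies $\kappa(T')>1$.*

*Proof.* Keep the functions $f_p$ fixed, and let $\beta$ increase from its initial value. At each $\beta$, let $x$ be their sequence of coefficients. Parseval's identity and the symmetry of $P_{pq}$ give

$$\beta^{-2}Q(x)=\beta^{-2}W(x)+\sum_{p,q}\int\Big[\frac12\int D\,(f_p-f_q)^2\,dt+\Phi_\beta(f_p)\Big]P_{pq}(d\Omega),\tag{10}$$

where

$$\Phi_\beta(f)=\int\big(D(0)-D(t)\big)f(t)^2\,dt-\iint J(t-s)f(t)f(s)\,dt\,ds.$$

We show that each of the three terms in (10) is nonincreasing in $\beta$.

*The kinetic term.* For $f=f_p$, let $A(t)=\int f(s)f(s+t)\,ds\ge0$. Use $|\omega|=\pi^{-1}\int_{\mathbb R}(1-\cos\omega t)t^{-2}dt$ and the Parseval identity

$$\beta^{-1}\sum_nx_{pn}^2\cos\omega_nt=\sum_{j\in\mathbb Z}(-1)^jA(t+j\beta).$$

They give

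$$\frac{\pi^2}{\beta^2}\sum_n|2n+1|x_{pn}^2=\int_{\mathbb R}\frac{A(0)-A(t)}{t^2}\,dt+\int_{-\beta}^{\beta}A(t)E_\beta(t)\,dt,$$

where $E_\beta(t)=\sum_{j\ne0}(-1)^{j+1}(t-j\beta)^{-2}$. The splitting is legitimate: the first integrand and the terms $j=\pm1$ are nonnegative, and the other terms are absolutely summable.

The first integral does not depend on $\beta$. For $|t|<\beta$,

$$E_\beta(t)=2\sum_{l\ge0}(2l+1)\frac{t^{2l}}{\beta^{2l+2}}\sum_{j\ge1}\frac{(-1)^{j+1}}{j^{2l+2}}.$$

Each term in the sum over $l$ is nonincreasing in $\beta$, and the term $l=0$ equals $\pi^2/(6\beta^2)$. Since $\int A=(\int f)^2$, the kinetic term drops by at least the amount subtracted in (9). This also proves the bound on $W(x')$.

*The interband term.* By (6),

$$\partial_\beta D(t)=-\frac{\Omega^2\cosh\Omega t}{4\sinh^2\eta}<0.$$

*The term $\Phi_\beta$.* Put

$$R(t)=\partial_\beta\big(D(0)-D(t)\big)=\frac{\Omega^2(\cosh\Omega t-1)}{4\sinh^2\eta}.$$

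Lemma 8 and $\pi>3$ give $\partial_\beta J(t)\ge3r(1-r)\beta^{-4}|t|$ for $0<|t|<\beta$. By Tonelli's theorem, it suffices to prove

$$\int Rf^2\,dt\le\frac{3r(1-r)}{\beta^4}\iint|t-s|f(t)f(s)\,dt\,ds.\tag{11}$$

By Lemma 9, $f$ is a positive mixture of indicators of intervals $[-\alpha,\alpha]$ with $\alpha\le\beta/2$. It is enough to check the bilinear version of (11) on two such indicators, with radii $\alpha\le\alpha'$.

The double integral is then at least $8\alpha^3/3$. Since $(\sinh s-s)/s^3$ is increasing, the left-hand side is

$$\frac{\Omega(\sinh\Omega\alpha-\Omega\alpha)}{2\sinh^2\eta}\le\frac{\Omega(\sinh\eta-\eta)}{2\sinh^2\eta}\Big(\frac{2\alpha}\beta\Big)^3=\frac{8r(1-r)\alpha^3}{\beta^4}.$$

This proves (11), and hence (9).

Finally, $Q_T(e)=1-\kappa(T)$ and $\int f_p>0$. If $\kappa(T)\ge1$, then $Q_{T'}(x')<0$, so $\kappa(T')>1$. ∎

## VIII. The Critical Temperature and Upper Bounding

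For one band and a symmetric kernel $\mathsf v$ on $\mathbb Z$ with power decay, define

$$W_1(x)=\sum_n|2n+1|x_n^2,\qquad K_{\mathsf v}(x)=\sum_{n,m}\mathsf v_{n-m}x_nx_m-\sum_nx_n^2\sum_{|k|\le n^+}\mathsf v_k.$$

The value $\mathsf v_0$ cancels. Write $K^{(\gamma)}$ for the case $\mathsf v_k=|k|^{-\gamma}$, and set

$$\tau_\gamma=\frac1{2\pi}\Big(\sup_{x\ne0}\frac{K^{(\gamma)}(x)}{W_1(x)}\Big)^{1/\gamma}.$$

This constant is finite by Lemma 1, and positive because $K^{(\gamma)}(x^0)=2$. In the $\gamma$-model,

$$Q_T=W_1-\Big(\frac g{2\pi T}\Big)^\gamma K^{(\gamma)}.\tag{12}$$

Thus $\kappa>1$ below $\tau_\gamma g$ and $\kappa<1$ above it, as in [9]. The number $\tau_2=0.1827\ldots$ is the Allen–Dynes constant [2], [9]. It also controls every phonon model.

**Theorem 11.** *In a phonon model, let $g_p^2=\sigma_p^{-1}\sum_q\int\Omega^2P_{pq}(d\Omega)$. If $\kappa(T)\ge1$, then $T\le\tau_2\max_pg_p$.*

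*Proof.* Let $x$ be even, nonnegative, and nonincreasing in $n^+$. For $k\ge1$,

$$\sum_{n\in\mathbb Z}x_nx_{n+k}\ge2\sum_{n\ge0}x_nx_{n+k}\ge\sum_{n^+\ge k}x_n^2.$$

Hence $K_{\mathsf v}(x)$ is nondecreasing in the kernel $\mathsf v$. By Lemma 3, this applies to each band component $e_p$.

Convolution with $V_{pq}$ is positive semidefinite, because $D>0$. Its value on $(e_p,e_q)$ is therefore at most the average of its values on $(e_p,e_p)$ and $(e_q,e_q)$. Since $\sum_qV_{pq}(\nu)\le\sigma_pg_p^2/\nu^2$,

$$0\ge Q(e)\ge\sum_p\Big[\sigma_pW_1(e_p)-\sum_qK_{V_{pq}}(e_p)\Big]\ge\sum_p\sigma_p\Big(1-\frac{\tau_2^2g_p^2}{T^2}\Big)W_1(e_p).$$

At least one factor in parentheses is nonpositive. ∎

We can now state the main result. The symbol $\asymp$ means that the ratio stays between two positive constants.

**Theorem 12.** *In every phonon model and every $\gamma$-model, the equation $\kappa(T)=1$ has exactly one root $T_c\in(0,\infty)$. Moreover:*

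1. *For $T\ge T_c$, the only solution of (1) is $\Delta=0$, and $N$ is the only minimizer of $H$.*
2. *For $T<T_c$, there is exactly one nonzero solution with $\Delta\ge0$. It is positive, and its global phase rotations are the only minimizers of $H$.*
3. *As $T\uparrow T_c$, this solution satisfies $\sup_i\Delta_i\asymp(T_c-T)^{1/2}$, and $-\min H\asymp(T_c-T)^2$.*
4. *In a phonon model, $T_c\le\tau_2\max_pg_p$.*

*Proof.* For the $\gamma$-model, (12) gives $T_c=\tau_\gamma g$.

For phonons, take $x_{pn}=1/|2n+1|$ when $n^+<n_0$, and zero otherwise. Let $h=\sum_{n^+<n_0}1/|2n+1|$. Then $\|x\|_*^2\le Ch$, with $C$ independent of $T$ and $n_0$. As $T\to0$, we have $\langle x,Lx\rangle\to h^2\sum_{p,q}V_{pq}(0)$. Taking $n_0$ large shows that $\kappa>1$ at low temperature.

By Theorem 11 and continuity, there is a largest $T_c$ with $\kappa(T_c)\ge1$, and $\kappa(T_c)=1$. Theorem 10 gives $\kappa>1$ for all $T<T_c$. Parts 1 and 2 now follow from Theorems 4–7, and part 4 from Theorem 11.

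For part 3, let $T_c/2\le T<T_c$. Lemma 3 gives $\kappa-1\le C(T_c-T)$. Apply (9) or (12) to the eigenvector at $T_c$. This gives test sequences of bounded norm on which $Q_T\le-(T_c-T)/C$. Since $Q_T\ge-(\kappa-1)\|\cdot\|_*^2$, we conclude that

$$\kappa(T)-1\asymp T_c-T.\tag{13}$$

Consider the positive solution. We have

$$Q\big(\epsilon(1-c)\big)=W(1-c)+\sum_{i,j\in\mathcal I_+}B_{ij}(c_i-c_j)^2,\qquad 1-c_i\ge\tfrac12\psi_i^2.$$

Lemma 2 therefore gives

$$0>2H\ge Q(\psi)+\tfrac14\sum_{i\in F}\psi_i^4\ge-(\kappa-1)\|\psi\|_*^2+\tfrac14\sum_{i\in F}\psi_i^4.\tag{14}$$

In particular, $Q(\psi)<0$, so Lemma 1 gives $\|\psi\|_*^2\le C\s um_{i\in F}\psi_i^2$. With Cauchy–Schwarz, (14) then yields $\|\psi\|_*^2\le C(\kappa-1)$. Combining this with (5) and (14) gives

$$\|\psi\|_*^2\asymp\kappa-1,\qquad -H\asymp(\kappa-1)^2.$$

Finally, (2) and Lemma 1 give

$$\pi T\psi_i\le\Delta_i=\frac{|\omega_n|(L\psi)_i}{\mu_ic_i}\le\pi T(L\psi)_i\le C\|\psi\|_*.$$

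Since $\max_{i\in F}\psi_i\ge\|\psi\|_*/C$, we have $\sup_i\Delta_i\asymp\|\psi\|_*$. Now use (13). ∎

As an illustration, consider one band with $\sigma=1$ and one phonon of frequency $\Omega$ and coupling $\lambda>1$. Here $Q(x^0)=2-2V(\nu_1)$. Theorem 12 turns this single test into the interval

$$\frac\Omega{2\pi}\sqrt{\lambda-1}\le T_c\le\tau_2\,\Omega\sqrt\lambda.$$

The ratio of $T_c$ to the upper bound tends to one as $\lambda\to\infty$ [9], so the constant in part 4 cannot be lowered.

## IX. Conclusions

One linear eigenvalue decides whether the Eliashberg equations have a superconducting solution, and it crosses its threshold exactly once. Below that temperature, the positive solution is the unique equilibrium up to a phase, and it emerges continuously. First-order and reentrant transitions out of the normal state are thus excluded for every phonon spectrum considered here, including multiband systems. Locating $T_c$ by bisection on the linearized equations is justified.

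The analysis does not cover a repulsive Coulomb term, for which the positivity used in Sections VI and VII fails. It also treats the Fermi surface as a finite union of patches. Both extensions remain to be done.
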